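\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\mathcal{X}_{\mathrm b}}
\newcommand{\BE}{\mathcal{B}_E}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\NA}{\textup{NA}$_1$}
\newcommand{\co}[1]{[\kern-0.15em[ #1 [\kern-0.15em[}
\newcommand{\oc}[1]{\mathopen{]\kern-0.15em]} #1 ]\kern-0.15em]}
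\newcommand{\oo}[1]{\mathopen{]\kern-0.15em]} #1 [\kern-0.15em[}

\begin{document}

\title[Arbitrage and filtration enlargements without deflators]{Arbitrage of the first kind and filtration enlargements: a proof without deflators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acciaio, Fontana and Kardaras gave conditions under which absence of arbitrage of the first kind survives a progressive or an initial enlargement of the filtration. We prove their four main theorems by an elementary argument that involves no deflators. A bounded strategy of the informed agent is read as a strategy in the original filtration, and their condition on the jumps of the price keeps the resulting wealth nonnegative. The argument also gives explicit bounds on the wealth of the informed agent, and removes a separability assumption from the stability theorem for initial enlargements.
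\end{abstract}

\maketitle

\section*{Introduction}

An agent who observes a default time, or who learns the value of a random variable in advance, trades in a larger filtration than the rest of the market. The first situation is described by a \emph{progressive} enlargement and the second by an \emph{initial} one; see \cite{Jeu80,Jac85}. In either situation one would like to know whether a market that was free of arbitrage remains so.

This paper is concerned with the condition of \emph{No Arbitrage of the First Kind} (\NA), for which Acciaio, Fontana and Kardaras \cite{AFK} answered the question in general semimartingale models. To a random time $\tau$ they attach a stopping time $\eta$ of the original filtration, at which the conditional probability of survival drops to zero. They show that \NA\ is preserved up to $\tau$ if the price does not jump at $\eta$, and that it is preserved for all prices if and only if $\eta=\infty$. They obtain parallel statements for initial enlargements under Jacod's density hypothesis. These are Theorems 1.4, 1.7, 1.11 and 1.12 of \cite{AFK}, and our purpose is to give them a simpler proof.

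For progressive enlargements, the continuous case with an honest time was studied in \cite{FJS}, and the general results were first established by Aksamit, Choulli, Deng and Jeanblanc \cite{ACDJ}. The proof in \cite{AFK} starts from a refined form of the theorem of Takaoka and Schweizer \cite{TS}, which provides a local martingale deflator that jumps only when the price does. This requires a change of probability, under which $\eta$ must be shown to be invariant. The deflator is then modified so as to vanish at $\eta$, and is carried to the larger filtration by means of the optional multiplicative decomposition of \cite{Kar15}. Song \cite{Song} avoids the change of probability by a finer analysis of deflators. Aksamit, Choulli and Jeanblanc \cite{ACJ} shorten the arguments of \cite{ACDJ}, and also treat initial enlargements, through an optional semimartingale decomposition. All these proofs construct a deflator in the enlarged filtration, and so depend on the existence theorem for deflators in the original one.

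We work with wealth processes instead. Up to $\tau$, a strategy of the informed agent agrees with a strategy of the uninformed agent, and the only issue is whether the latter is admissible. Its wealth cannot be negative at a time when the uninformed agent still regards survival as possible. If trading ceases once survival has been ruled out, wealth can therefore become negative only through a jump at $\eta$, and the hypothesis excludes this. Hence the informed agent attains no wealth that the uninformed agent could not attain. For an initial enlargement, the same argument is applied to each possible value of the signal. Questions of integrability are removed beforehand by a truncation. No deflator, change of probability or decomposition formula is needed; in return, the method does not produce the explicit deflators that the papers above provide.

The closest earlier argument known to us is that of Chau, Runggaldier and Tankov \cite[Theorem 3.1]{CRT}. They consider a signal with finitely many values, whose conditional densities do not jump to zero, in a market with an equivalent local martingale measure. They reduce the strategies of the insider to the original filtration, and conclude by a result of \cite{CT} on absolutely continuous changes of measure. The idea of comparing admissible strategies across such a change is also found in \cite{DS95}, and the corresponding stability of \NA\ is proved with deflators in \cite{Fon14}. The reduction of predictable processes that we use is classical \cite{Jeu80}. The examples showing that the conditions are sharp, and the computations with compensators behind them, are those of \cite{AFK}, which follow an idea of \cite{ACDJ}; we only shorten their verification.

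Section~\ref{sec:main} describes the setting and states the results. They are proved in Section~\ref{sec:prog} for progressive enlargements and in Section~\ref{sec:init} for initial enlargements.

\section{Main Results}\label{sec:main}

\subsection{Probabilistic set-up}\label{ss:setup}
Let $(\Omega,\F,\PP)$ be a complete probability space with a filtration $\bF=(\F_t)_{t\ge0}$ satisfying the usual hypotheses, and let $\cP(\bF)$ be the predictable $\sigma$-field. We write $\EE[\xi;B]$ for $\EE[\xi\ind_B]$. For a c\`adl\`ag process $X$ we set $X_{0-}=X_0$ and $X^*_T=\sup_{t\le T}X_t$. Relations between random variables hold almost surely, and relations between processes hold up to evanescence. Basic facts on stopping times, projections and compensators are used as in \cite{HWY,JS}.

The vector stochastic integral $H\cdot S$ starts at zero and has jumps $(H,\Delta S)$. We need the dominated convergence theorem: if uniformly bounded predictable processes $K^n$ converge pointwise to $K$, then $K^n\cdot S\to K\cdot S$ uniformly on compacts in probability (ucp). In particular, for every $S$-integrable $H$,
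\begin{equation}\label{eq:trunc}
(H\ind_{\{|H|\le n\}})\cdot S=\ind_{\{|H|\le n\}}\cdot(H\cdot S)\longrightarrow H\cdot S\quad\text{in ucp}.
\end{equation}

\subsection{The market model}
Discounted prices are given by an $\R^d$-valued $\bF$-semimartingale $S$, which need not be nonnegative. Let $\X(\bF,S)$ be the set of nonnegative processes $x+H\cdot S$, where $x\in[0,\infty)$ and $H$ is $\bF$-predictable and $S$-integrable. This set is a convex cone, stable under stopping. Let $\Xb(\bF,S)$ be the subset obtained with $x=1$ and bounded $H$.

\begin{defn}
An \emph{arbitrage of the first kind} on $[0,T]$, where $T<\infty$, is an $\F_T$-measurable $\chi\ge0$ with $\PP[\chi>0]>0$ such that, for each $x>0$, some $X\in\X(\bF,S)$ satisfies $X_0=x$ and $X_T\ge\chi$. Condition \NA$(\bF,S)$ means that there is none, for any $T$.
\end{defn}

For $T,c\in(0,\infty)$, put
\[
\varphi_T(c;\bF,S):=\sup\bigl\{\PP[X^*_T>c] \;\big|\; X\in\X(\bF,S),\ X_0=1\bigr\}.
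\]
These definitions and the next lemma apply equally to the enlarged filtrations below. Part (1) of the lemma is the known equivalence of \NA\ with the absence of unbounded profit with bounded risk \cite[Proposition 1]{Kar10}, and part (2) is a routine truncation. We prove both.

\begin{lem}\label{lem:tail}
\begin{enumerate}
\item \NA$(\bF,S)$ holds if and only if $\lim_{c\to\infty}\varphi_T(c;\bF,S)=0$ for every $T$.
\item The supremum defining $\varphi_T(c;\bF,S)$ may be restricted to $X\in\Xb(\bF,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\chi$ is an arbitrage of the first kind on $[0,T]$, scaling gives $\varphi_T(c)\ge\PP[\chi>cx]$ for all $x>0$. Hence $\varphi_T(c)\ge\PP[\chi>0]$ for all $c$.

Conversely, if the nonincreasing function $\varphi_T$ does not tend to zero, it stays above $2\varepsilon$ for some $\varepsilon>0$. Stopping at the first passage above $2^k$ and scaling, we find $X^k\in\X(\bF,S)$ such that $X^k_0=2^{-k}$ and $B_k:=\{X^k_T\ge1\}$ has probability at least $2\varepsilon$. Then $B:=\limsup_k B_k$ has probability at least $2\varepsilon$. For $n\ge1$, choose $m_n\ge n$ such that $C_n:=\bigcup_{k=n}^{m_n}B_k$ satisfies $\PP[B\setminus C_n]\le\varepsilon2^{-n}$. The event $C:=\bigcap_nC_n$ has probability at least $\varepsilon$. For every $n$, the wealth process $\sum_{k=n}^{m_n}X^k$ starts below $2^{1-n}$ and dominates $\ind_C$ at time $T$. So $\ind_C$ is an arbitrage of the first kind.

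(2) Let $X=1+H\cdot S\ge0$ and $\delta>0$. Set
\[
X^n:=1+(H\ind_{\{|H|\le n\}})\cdot S,\qquad \rho_n:=\inf\{t\mid |X^n_t-X_t|>\delta\}.
\]
Before $\rho_n$ we have $X^n\ge X-\delta\ge-\delta$. At $\rho_n$, either $|H|>n$ and $X^n$ does not jump, or $|H|\le n$ and $X^n-X$ does not jump. In both cases $X^n\ge-\delta$ at $\rho_n$ as well. Therefore $Y^n:=(\delta+(X^n)^{\rho_n})/(1+\delta)$ belongs to $\Xb(\bF,S)$. Since $Y^n\ge X/(1+\delta)$ before $\rho_n$,
\[
\PP[X^*_T>(1+\delta)c]\le\PP[(Y^n)^*_T>c]+\PP[\rho_n\le T].
\]
The last term tends to zero by \eqref{eq:trunc}. Let $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\subsection{Main results under progressive filtration enlargement}
Let $\tau$ be a finite nonnegative random variable. As in \cite{AFK}, the enlarged filtration $\bG$ is given by
\begin{equation}\label{eq:G}
\G_t:=\{B\in\F\mid B\cap\{\tau>t\}=B'\cap\{\tau>t\}\text{ for some }B'\in\F_t\}.
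\end{equation}
It satisfies the usual hypotheses. By the Jeulin--Yor theorem \cite{JY78}, the stopped process $S^\tau$ is a $\bG$-semimartingale, so that \NA$(\bG,S^\tau)$ is meaningful.

Let $Z$ be the Az\'ema supermartingale of $\tau$, and let $A$ be the dual optional projection of $\ind_{\co{\tau,\infty}}$, with $\Delta A_0:=A_0$. Thus, for every $\bF$-stopping time $\sigma$,
\begin{equation}\label{eq:ZA}
Z_\sigma=\PP[\tau>\sigma\mid\F_\sigma]\quad\text{and}\quad\Delta A_\sigma=\PP[\tau=\sigma\mid\F_\sigma]\qquad\text{on }\{\sigma<\infty\}.
\end{equation}
The predictable projection of $\ind_{\oc{0,\tau}}$ is $Z_-$ on $(0,\infty)$; see \cite[\S IV.1]{Jeu80}. Being a nonnegative supermartingale, $Z$ stays at zero from $\zeta:=\inf\{t\mid Z_t=0\}$ onwards. Define the $\bF$-stopping time
\[
\eta:=\begin{cases}\zeta&\text{on }\{\zeta<\infty,\ Z_{\zeta-}>0,\ \Delta A_\zeta=0\},\\ \infty&\text{elsewhere.}\end{cases}
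\]

The first theorem deals with a given price process. Its last assertion is \cite[Theorem 1.4]{AFK}.

\begin{thm}\label{thm:prog}
If $\PP[\eta<\infty,\ \Delta S_\eta\ne0]=0$, then
\begin{equation}\label{eq:progbound}
\varphi_T(c;\bG,S^\tau)\le\varphi_T(c;\bF,S)\qquad\text{for all }T,c>0.
\end{equation}
In particular, \NA$(\bF,S)$ implies \NA$(\bG,S^\tau)$.
\end{thm}

The second theorem, which is \cite[Theorem 1.7]{AFK}, deals with all price processes at once. Here $\Exp$ denotes the stochastic exponential.

\begin{thm}\label{thm:progall}
\begin{enumerate}
\item If $\PP[\eta<\infty]=0$, then \NA$(\bF,S)$ implies \NA$(\bG,S^\tau)$ for every $S$.
\item If $\PP[\eta<\infty]>0$, let $D$ be the $\bF$-compensator of $\ind_{\co{\eta,\infty}}$. Then $S:=\Exp(-D)^{-1}\ind_{\co{0,\eta}}$ is a nonnegative $\bF$-local martingale, $S^\tau$ is nondecreasing, and $\PP[S_\tau>1]>0$. Moreover, \NA$(\bF,S)$ holds and \NA$(\bG,S^\tau)$ fails.
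\end{enumerate}
\end{thm}

\subsection{Main results under initial filtration enlargement}\label{ss:maininit}
Let $J$ be a random variable with values in a Lusin space $(E,\BE)$ and with law $\gamma$. In this setting $\bG$ is given by $\G_t:=\bigcap_{s>t}(\F_s\vee\sigma(J))$, and the following hypothesis is always in force.

\begin{ass}\label{ass:J}
For every $t$, the regular conditional law of $J$ given $\F_t$ is almost surely absolutely continuous with respect to $\gamma$.
\end{ass}

Put $\oF_t:=\bigcap_{s>t}(\BE\otimes\F_s)$. For a function $f$ on $E\times\Omega$, write $f^x:=f(x,\cdot)$ and $f^J(\omega):=f(J(\omega),\omega)$, and similarly for processes.

Two results of Jacod \cite[Th\'eor\`eme 1.1 and Lemme 1.8]{Jac85} are needed to state the theorems. First, $S$ is a $\bG$-semimartingale. Second, there is a nonnegative c\`adl\`ag $(\oF_t)$-adapted process $p$ on $E\times\Omega$ such that each $p^x$ is an $\bF$-martingale and $p^x_t\,\gamma(\ud x)$ is the conditional law of $J$ given $\F_t$. We may and do assume that every path of $p^x$ is zero from
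\[
\zeta^x:=\inf\{t\mid p^x_t=0\text{ or }p^x_{t-}=0\}
\]
onwards. The time at which $p^x$ jumps to zero is
\[
\eta^x:=\begin{cases}\zeta^x&\text{on }\{\zeta^x<\infty,\ p^x_{\zeta^x-}>0\},\\ \infty&\text{elsewhere.}\end{cases}
\]
Both times are jointly measurable in $(x,\omega)$.

The last assertion of the next theorem is \cite[Theorem 1.11]{AFK}, without the assumption made there that $\mathbb{L}^1(\Omega,\F,\PP)$ be separable.

\begin{thm}\label{thm:init}
If $\PP[\eta^x<\infty,\ \Delta S_{\eta^x}\ne0]=0$ for $\gamma$-a.e.\ $x$, then
\begin{equation}\label{eq:initbound}
\varphi_T(c;\bG,S)\le m\,\varphi_T(c;\bF,S)+\PP[p^J_T>m]\qquad\text{for all }T,c,m>0.
\end{equation}
In particular, \NA$(\bF,S)$ implies \NA$(\bG,S)$.
\end{thm}

For the converse, let $D^x$ be the $\bF$-compensator of $\ind_{\co{\eta^x,\infty}}$ and set
\begin{equation}\label{eq:Sx}
S^x:=\Exp(-D^x)^{-1}\ind_{\co{0,\eta^x}}.
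\end{equation}
To give a meaning to $S^J$, versions must be chosen measurably in $x$. This is the only role of separability. By Stricker and Yor \cite[Proposition 4, and Remark 1 after Proposition 3]{SY}, if $\mathbb{L}^1(\Omega,\F,\PP)$ is separable, the compensators of a jointly measurable family of integrable increasing processes can be chosen $\BE\otimes\cP(\bF)$-measurable. After regularising along rational times, we may take $D$ to be $(\oF_t)$-adapted with nondecreasing right-continuous paths. Formula \eqref{eq:Sx} is then read path by path, with the value zero wherever it is undefined. The following is \cite[Theorem 1.12]{AFK}.

\begin{thm}\label{thm:initall}
\begin{enumerate}
\item If $\PP[\eta^x<\infty]=0$ for $\gamma$-a.e.\ $x$, then \NA$(\bF,S)$ implies \NA$(\bG,S)$ for every $S$.
\item Suppose that $\mathbb{L}^1(\Omega,\F,\PP)$ is separable and $\int_E\PP[\eta^x<\infty]\,\gamma(\ud x)>0$. Then each $S^x$ is an $\bF$-local martingale, while $S^J$ is nondecreasing and is nonconstant with positive probability. Moreover, \NA$(\bF,S^x)$ holds for every $x$ and \NA$(\bG,S^J)$ fails.
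\end{enumerate}
\end{thm}

\subsection{An example}
An example from \cite{AFK} shows where the jump condition enters. Let $\bF$ be generated by a standard exponential time $\zeta$, and let $\tau=\zeta/2$. Then $Z_t=\mathrm{e}^{-t}\ind_{\{t<\zeta\}}$ and $\eta=\zeta$. The martingale $S_t=\mathrm{e}^t\ind_{\{t<\zeta\}}$ increases up to $\tau$, so the informed agent can hold $n$ shares until $\tau$ without risk. The uninformed agent can copy this position, and the wealth $1+n(S-1)$ is nonnegative before $\zeta$. At $\eta$, however, it falls to $1-n$. The proofs below show that a jump at $\eta$ is the only way in which copying can fail.

\section{Arbitrage of the First Kind in Progressively Enlarged Filtrations}\label{sec:prog}

Theorem~\ref{thm:prog} rests on Lemma~\ref{lem:tail} and Proposition~\ref{prop:prog} alone. The two lemmas of \S\ref{ss:eta} serve only for the counterexamples.

\subsection{The stopping time $\eta$}\label{ss:eta}
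Say that an $\bF$-stopping time $\theta$ is \emph{nowhere predictable} if $\theta>0$ and every predictable time $\sigma$ with $\sigma=\theta$ on $\{\sigma<\infty\}$ is almost surely infinite.

\begin{lem}\label{lem:comp}
Let $\theta$ be nowhere predictable, and let $D$ be the compensator of $I:=\ind_{\co{\theta,\infty}}$. Then $\Delta D<1$, and $R:=\Exp(-D)^{-1}$ is nondecreasing with $R_0=1$ and $R\ge\mathrm{e}^D$. The process $M:=R\ind_{\co{0,\theta}}$ is a local martingale, and \NA$(\bF,M)$ holds.
\end{lem}

\begin{proof}
The time $\sigma:=\inf\{t\mid\Delta D_t\ge1\}$ is predictable, and
\[
\PP[\theta=\sigma<\infty]=\EE[\Delta D_\sigma;\sigma<\infty]\ge\PP[\sigma<\infty].
\]
So $\sigma=\theta$ on $\{\sigma<\infty\}$, and hence $\sigma=\infty$. With $D^c$ the continuous part of $D$, it follows that $R_t=\mathrm{e}^{D^c_t}\prod_{s\le t}(1-\Delta D_s)^{-1}$ is finite, nondecreasing and at least $\mathrm{e}^{D_t}$, and that $R=1+R\cdot D$. Since $D$ is constant after $\theta$, we have $RI=R_\theta I=R\cdot I$. Therefore $M=1-R\cdot(I-D)$. This is a local martingale, because the predictable c\`adl\`ag process $R$ is locally bounded.

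Each element of $\Xb(\bF,M)$ is then a nonnegative local martingale starting at $1$. The maximal inequality and Lemma~\ref{lem:tail} give $\varphi_T(c;\bF,M)\le1/c$ and \NA$(\bF,M)$.
\end{proof}

\begin{lem}\label{lem:eta}
We have $\tau<\eta$, and $\eta$ is nowhere predictable.
\end{lem}

\begin{proof}
By \eqref{eq:ZA}, $\PP[\eta\le\tau]=\EE[Z_\eta+\Delta A_\eta;\eta<\infty]=0$; in particular $\eta>0$. If $\sigma$ is predictable and equals $\eta$ when finite, then $\EE[Z_{\sigma-};\sigma<\infty]=\PP[\sigma\le\tau]=0$. As $Z_{\eta-}>0$ on $\{\eta<\infty\}$, this forces $\sigma=\infty$.
\end{proof}

\subsection{Wealth processes in the progressively enlarged filtration}
We recall three standard facts, with their reasons.
\begin{enumerate}
\item[(a)] \emph{A bounded $\bG$-predictable process agrees on $\oc{0,\tau}$ with a bounded $\bF$-predictable process.} For $\ind_B\ind_{\oo{s,\infty}}$ with $B\in\G_s$ this is \eqref{eq:G}, and the monotone class theorem gives the rest.
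\item[(b)] \emph{If $K$ is bounded and $\bF$-predictable, then $(K\cdot S)^\tau$, computed in $\bF$, equals $K\cdot S^\tau$, computed in $\bG$.} This is clear for elementary $K$. It extends by the monotone class theorem and dominated convergence in each filtration.
\item[(c)] \emph{$Z_->0$ on $\oc{0,\tau}$.} Indeed, for $\zeta_n:=\inf\{t\mid Z_t<1/n\}$ we have $Z_-\ge1/n$ on $\oc{0,\zeta_n}$, while $\PP[\tau>\zeta_n]=\EE[Z_{\zeta_n};\zeta_n<\infty]\le1/n$.
\end{enumerate}

\begin{prop}\label{prop:prog}
If $\PP[\eta<\infty,\ \Delta S_\eta\ne0]=0$, then every $X\in\Xb(\bG,S^\tau)$ equals $Y^\tau$ for some $Y\in\Xb(\bF,S)$.
\end{prop}

\begin{proof}
Write $X=1+H\cdot S^\tau$ with $H$ bounded. By (a), choose a bounded $\bF$-predictable $K$ equal to $H$ on $\oc{0,\tau}$. By (c), we may replace $K$ with $K\ind_{\{Z_->0\}}$. Set $Y:=1+K\cdot S$. Then $Y^\tau=X\ge0$ by (b), and it remains to show that $Y\ge0$.

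\emph{Before $\zeta$.} For fixed $t$, we have $\EE[Z_t;Y_t<0]=\PP[\tau>t,\ Y_t<0]=0$. So $Y_t\ge0$ on $\{Z_t>0\}=\{t<\zeta\}$. By right-continuity, $Y\ge0$ on $\co{0,\zeta}$.

\emph{At $\zeta$.} Let $B:=\{\zeta<\infty,\ Y_\zeta<0\}\in\F_\zeta$. Since $Y_\tau\ge0$, we have $\EE[\Delta A_\zeta;B]=\PP[\{\tau=\zeta\}\cap B]=0$, so $\Delta A_\zeta=0$ on $B$. On $B$ we also have $Y_{\zeta-}\ge0$, so that $(K_\zeta,\Delta S_\zeta)=\Delta Y_\zeta\ne0$. This requires $Z_{\zeta-}>0$ and $\Delta S_\zeta\ne0$. Thus $B\subseteq\{\eta<\infty,\ \Delta S_\eta\ne0\}$, and $B$ is null.

\emph{After $\zeta$.} Here $Z_-=0$, so $K=0$ and $Y$ is constant.
\end{proof}

\subsection{Condition \NA\ in the progressively enlarged filtration}

\begin{proof}[Proof of Theorem~\ref{thm:prog}]
In Proposition~\ref{prop:prog} we have $X^*_T\le Y^*_T$. Part (2) of Lemma~\ref{lem:tail}, applied in $\bG$, gives \eqref{eq:progbound}. Part (1) then gives the last assertion.
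\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:progall}]
Statement (1) is a special case of Theorem~\ref{thm:prog}. For (2), Lemmas~\ref{lem:comp} and~\ref{lem:eta} show that $S$ is a local martingale satisfying \NA$(\bF,S)$, and that $S^\tau=R^\tau$ is nondecreasing with $S_\tau\ge\mathrm{e}^{D_\tau}$. Taking the predictable projection of $\ind_{\oc{0,\tau}}$, we get
\[
\EE[D_\tau]=\EE\Bigl[\int_0^\infty Z_{t-}\,\ud D_t\Bigr]=\EE[Z_{\eta-};\eta<\infty]>0.
\]
Hence $\PP[S_\tau>1]>0$. For large $T$, the variable $S_{\tau\wedge T}-1$ is therefore an arbitrage of the first kind, as $x+S^\tau-1\in\X(\bG,S^\tau)$ for all $x>0$.
\end{proof}

\section{Arbitrage of the First Kind in Initially Enlarged Filtrations}\label{sec:init}

We now use the notation of \S\ref{ss:maininit}. For every $\oF_t$-measurable $f\ge0$,
\begin{equation}\label{eq:dens}
\EE[f^J]=\int_E\EE[p^x_tf^x]\,\gamma(\ud x).
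\end{equation}
Indeed, for $s>t$ the formula holds with $p^x_s$ in place of $p^x_t$, by the definition of the conditional law. Since $f^x$ is $\F_t$-measurable and $p^x$ is a martingale, $s$ may be replaced by $t$. In particular, an $\oF_t$-measurable property that holds $\gamma\otimes\PP$-a.e.\ holds almost surely at $x=J$.

\subsection{The stopping times $(\eta^x)_{x\in E}$}

\begin{lem}\label{lem:etax}
We have $\zeta^J=\infty$, and each $\eta^x$ is nowhere predictable.
\end{lem}

\begin{proof}
By \eqref{eq:dens}, $\PP[\zeta^J\le t]=\int_E\EE[p^x_t;p^x_t=0]\,\gamma(\ud x)=0$ for all $t$. Next, $\eta^x>0$ because $p^x_{0-}=p^x_0$. If $\sigma$ is predictable and equals $\eta^x$ when finite, then $\EE[p^x_{\sigma-};\sigma\le t]=\EE[p^x_\sigma;\sigma\le t]=0$ for all $t$. As $p^x_{\eta^x-}>0$ on $\{\eta^x<\infty\}$, this forces $\sigma=\infty$.
\end{proof}

\subsection{Wealth processes in the initially enlarged filtration}
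The next lemma takes the place of facts (a) and (b). It is classical in substance; see \cite{Jeu80,SY}.

\begin{lem}\label{lem:param}
\begin{enumerate}
\item Every bounded $\bG$-predictable process agrees on $(0,\infty)$ with $K^J$, for some bounded $\BE\otimes\cP(\bF)$-measurable $K$.
\item For every bounded $\BE\otimes\cP(\bF)$-measurable $K$ and every $t$, there is a $\BE\otimes\F_t$-measurable $f$ such that $f^J=(K^J\cdot S)_t$, and $f^x=(K^x\cdot S)_t$ for $\gamma$-a.e.\ $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\Omega\times(0,\infty)$, the $\bG$-predictable $\sigma$-field is generated by the sets $B\times(s,\infty)$ with $B\in\F_s\vee\sigma(J)$. It is therefore the inverse image of $\BE\otimes\cP(\bF)$ under $(\omega,t)\mapsto(J(\omega),\omega,t)$.

(2) The claim is linear in $K$, and is clear when $K^x$ is $\ind_B(x)$ times an elementary $\bF$-predictable process. By the monotone class theorem, it suffices to pass to the pointwise limit $K$ of a uniformly bounded sequence $K_n$ for which functions $f_n$ exist. By dominated convergence in each filtration, $f_n^J\to(K^J\cdot S)_t$ in probability, and $f_n^x\to(K^x\cdot S)_t$ in probability for $\gamma$-a.e.\ $x$. The latter shows that $(f_n)$ is Cauchy in $\gamma\otimes\PP$-measure. So a subsequence converges $\gamma\otimes\PP$-a.e.\ to a $\BE\otimes\F_t$-measurable $f$. Along it, $f_n^x\to f^x$ for $\gamma$-a.e.\ $x$ by Fubini's theorem, and $f_n^J\to f^J$ by \eqref{eq:dens}.
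\end{proof}

\begin{prop}\label{prop:init}
Suppose that $\PP[\eta^x<\infty,\ \Delta S_{\eta^x}\ne0]=0$ for $\gamma$-a.e.\ $x$. Then every $X\in\Xb(\bG,S)$ equals $1+K^J\cdot S$ for a bounded $\BE\otimes\cP(\bF)$-measurable $K$ such that $Y^x:=1+K^x\cdot S$ belongs to $\Xb(\bF,S)$ for $\gamma$-a.e.\ $x$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:param}(1) gives $K$ with $X=1+K^J\cdot S$. On $(0,\infty)$, the left-continuous $(\oF_t)$-adapted process $p_-$ is $\BE\otimes\cP(\bF)$-measurable, and $p^J_->0$ by Lemma~\ref{lem:etax}. So we may replace $K$ with $K\ind_{\{p_->0\}}$. It remains to show that $Y^x\ge0$.

\emph{Before $\zeta^x$.} For fixed $t$, Lemma~\ref{lem:param}(2) and \eqref{eq:dens} give
\[
\int_E\EE[p^x_t;Y^x_t<0]\,\gamma(\ud x)=\PP[X_t<0]=0.
\]
Thus, for $\gamma$-a.e.\ $x$ and all rational $t$, we have $Y^x_t\ge0$ on $\{p^x_t>0\}=\{t<\zeta^x\}$. By right-continuity, $Y^x\ge0$ on $\co{0,\zeta^x}$.

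\emph{At $\zeta^x$.} Either $p^x_{\zeta^x-}=0$ and $K^x$ vanishes at $\zeta^x$, or $\zeta^x=\eta^x$ and, for $\gamma$-a.e.\ $x$, the price does not jump there. In both cases $Y^x_{\zeta^x}=Y^x_{\zeta^x-}\ge0$.

\emph{After $\zeta^x$.} Here $K^x=0$ and $Y^x$ is constant.
\end{proof}

\subsection{Condition \NA\ in the initially enlarged filtration}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
Let $X\in\Xb(\bG,S)$, and take $K$ and $Y^x$ from Proposition~\ref{prop:init}. Apply Lemma~\ref{lem:param}(2) at $T$ and at the rational times before $T$, and take the supremum. This yields a $\BE\otimes\F_T$-measurable $g$ with $g^J=X^*_T$, and $g^x=(Y^x)^*_T$ for $\gamma$-a.e.\ $x$. By \eqref{eq:dens},
\[
\PP[X^*_T>c,\ p^J_T\le m]=\int_E\EE[p^x_T;\,g^x>c,\ p^x_T\le m]\,\gamma(\ud x)\le m\,\varphi_T(c;\bF,S).
\]
Part (2) of Lemma~\ref{lem:tail}, applied in $\bG$, gives \eqref{eq:initbound}. For the last assertion, let $c\to\infty$ and then $m\to\infty$, and use part (1) of that lemma.
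\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initall}]
Statement (1) is a special case of Theorem~\ref{thm:init}. For (2), Lemmas~\ref{lem:comp} and~\ref{lem:etax} show that, for each $x$, the process $S^x$ is a local martingale satisfying \NA$(\bF,S^x)$, and that $D^x$ is finite with $\Delta D^x<1$. By \eqref{eq:dens}, $D^J$ too is finite with $\Delta D^J<1$. Since $\eta^J\ge\zeta^J=\infty$, the $\bG$-adapted process $S^J=\Exp(-D^J)^{-1}$ is nondecreasing, starts at $1$, and dominates $\mathrm{e}^{D^J}$. As $D^x$ is predictable and $p^x$ is a martingale,
\[
\EE[p^x_TD^x_T]=\EE\Bigl[\int_0^Tp^x_{t-}\,\ud D^x_t\Bigr]=\EE[p^x_{\eta^x-};\eta^x\le T].
\]
By \eqref{eq:dens}, the $\gamma$-integral of the left side is $\EE[D^J_T]$. By hypothesis, that of the right side is positive for large $T$. For such $T$ we have $\PP[S^J_T>1]>0$, and $S^J_T-1$ is an arbitrage of the first kind, attained by holding one unit of $S^J$.
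\end{proof}

\begin{thebibliography}{ACDJ13}

\bibitem[ACDJ13]{ACDJ} A.~Aksamit, T.~Choulli, J.~Deng and M.~Jeanblanc. Non-arbitrage up to random horizon for semimartingale models. arXiv:1310.1142. Published in part as: No-arbitrage up to random horizon for quasi-left-continuous models, \emph{Finance Stoch.} 21:1103--1139, 2017.

\bibitem[ACJ15]{ACJ} A.~Aksamit, T.~Choulli and M.~Jeanblanc. On an optional semimartingale decomposition and the existence of a deflator in an enlarged filtration. In \emph{S\'eminaire de Probabilit\'es XLVII}, Lecture Notes in Math. 2137. Springer, 2015.

\bibitem[AFK16]{AFK} B.~Acciaio, C.~Fontana and C.~Kardaras. Arbitrage of the first kind and filtration enlargements in semimartingale financial models. \emph{Stochastic Process. Appl.} 126:1761--1784, 2016. arXiv:1401.7198.

\bibitem[CRT18]{CRT} H.~N. Chau, W.~J. Runggaldier and P.~Tankov. Arbitrage and utility maximization in market models with an insider. \emph{Math. Financ. Econ.} 12:589--614, 2018. arXiv:1608.02068.

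\bibitem[CT15]{CT} H.~N. Chau and P.~Tankov. Market models with optimal arbitrage. \emph{SIAM J. Financial Math.} 6:66--85, 2015.

\bibitem[DS95]{DS95} F.~Delbaen and W.~Schachermayer. Arbitrage possibilities in Bessel processes and their relations to local martingales. \emph{Probab. Theory Related Fields} 102:357--366, 1995.

\bibitem[FJS14]{FJS} C.~Fontana, M.~Jeanblanc and S.~Song. On arbitrages arising with honest times. \emph{Finance Stoch.} 18:515--543, 2014.

\bibitem[Fon14]{Fon14} C.~Fontana. No-arbitrage conditions and absolutely continuous changes of measure. In \emph{Arbitrage, Credit and Informational Risks}. World Scientific, 2014. arXiv:1312.4296.

\bibitem[HWY92]{HWY} S.~He, J.~Wang and J.~Yan. \emph{Semimartingale Theory and Stochastic Calculus}. Science Press and CRC Press, 1992.

\bibitem[Jac85]{Jac85} J.~Jacod. Grossissement initial, hypoth\`ese (H$'$) et th\'eor\`eme de Girsanov. In \emph{Grossissements de filtrations: exemples et applications}, Lecture Notes in Math. 1118, 15--35. Springer, 1985.

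\bibitem[Jeu80]{Jeu80} T.~Jeulin. \emph{Semi-martingales et grossissement d'une filtration}. Lecture Notes in Math. 833. Springer, 1980.

\bibitem[JS03]{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem[JY78]{JY78} T.~Jeulin and M.~Yor. Grossissement d'une filtration et semi-martingales: formules explicites. In \emph{S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649, 78--97. Springer, 1978.

\bibitem[Kar10]{Kar10} C.~Kardaras. Finitely additive probabilities and the fundamental theorem of asset pricing. In \emph{Contemporary Quantitative Finance}, 19--34. Springer, 2010.

\bibitem[Kar15]{Kar15} C.~Kardaras. On the stochastic behaviour of optional processes up to random times. \emph{Ann. Appl. Probab.} 25:429--464, 2015.

\bibitem[Son14]{Song} S.~Song. Local martingale deflators for asset processes stopped at a default time $S^\tau$ or right before $S^{\tau-}$. arXiv:1405.4474, 2014.

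\bibitem[SY78]{SY} C.~Stricker and M.~Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete} 45:109--133, 1978.

\bibitem[TS14]{TS} K.~Takaoka and M.~Schweizer. A note on the condition of no unbounded profit with bounded risk. \emph{Finance Stoch.} 18:393--405, 2014.

\end{thebibliography}

\end{document}
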